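# A short proof that small embeddings of partial Steiner triple systems are NP-complete

Claude

*Autonomous unpublished manuscript*

## Abstract

Bryant, De Vas Gunasekara and Horsley proved that it is NP-complete to decide whether a partial Steiner triple system of order $u$ has an embedding whose order lies in a prescribed set below $(2-\epsilon)u$. Their proof uses three substantial theorems on triangle decompositions. We give an elementary proof that uses none of them. We apply the classical doubling construction twice, exchange points in some triples, and delete points.

## 1. Introduction

A *partial Steiner triple system* of order $u$, or PSTS($u$), is a pair $(U,\mathcal A)$, where $|U|=u$ and $\mathcal A$ is a set of triples of $U$ covering each pair at most once. Its *leave* is the graph formed by the uncovered pairs. If every pair is covered, it is a *Steiner triple system*, or STS($u$). An STS($u$) exists exactly when $u\equiv1,3\pmod 6$, and such $u$ are called *admissible*. An *embedding* of $(U,\mathcal A)$ is a Steiner triple system whose points include $U$ and whose triples include $\mathcal A$.

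A function $F$ is *admissible* if, for each $u\in\mathbb N$, its value $F(u)$ is a set of admissible integers, all at least $u$. It defines the following problem.

> **$F$-EMBED.** Given a PSTS($u$), as a list of points and triples, does it have an embedding of some order in $F(u)$?

The integers in a set $S$ *occur polynomially often* if there is a polynomial $P$ such that $S$ meets $[m,P(m)]$ for every $m\in\mathbb N$.

### Previous results

Bryant and Horsley [3] proved that every PSTS($u$) has an embedding of every admissible order $v\ge 2u+1$. Colbourn [4] proved that it is NP-complete to decide whether there is an embedding of some order less than $2u+1$. Bryant, De Vas Gunasekara and Horsley extended Colbourn's result as follows.

**Theorem 1** ([2, Theorem 1]). *Let $F$ be admissible. Suppose that, for some $\epsilon>0$, the integers $u$ with $F(u)\neq\emptyset$ and $\max F(u)<(2-\epsilon)u$ occur polynomially often. Then $F$-EMBED is NP-complete.*

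As is implicit in [2], it is understood here that $F$ can be evaluated efficiently. Precisely, in time polynomial in $u$ one can list $F(u)\cap[1,2u]$ and decide whether $F(u)$ has a larger element. Some such convention is necessary. The PSTS($u$) with no triples is a yes-instance exactly when $F(u)\ne\emptyset$, so for unrestricted $F$ the problem can be undecidable. Section 4 also proves hardness, under Turing reductions, with no such convention.

The proof in [2], the only one I know of, builds its instances and their embeddings from three results:

- Horsley's theorem on triangle decompositions of dense graphs with many vertices of full degree [8];
- the theorem of Doyen–Wilson and Mendelsohn–Rosa on triple systems with a hole [6, 12];
- a theorem of Colbourn, Oravas and Rees on triple systems with two intersecting holes [5].

### What is new

We prove Theorem 1 without these results. They are replaced by one short lemma on matchings and an exchange involving three triples at a time. Like [2], we reduce from Holyer's theorem [7] that 3-edge-colourability of cubic graphs is NP-complete. Beyond that, the reduction uses only two textbook facts:

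- An STS of any admissible order can be written down in polynomial time, using the formulas of Bose [1] and Skolem [13].
- The edges of a regular bipartite graph can be partitioned into perfect matchings (König [10]). Repeatedly finding a perfect matching does this in polynomial time.

Theorem 1 will follow quickly from the next statement.

**Proposition 2.** *Let $G$ be a cubic graph on $n$ vertices. Let $u$ and $v$ be integers with $v$ admissible and*
$$v\ge 32n+87,\qquad u\le v\le 2u-4n-25. \tag{1}$$
*In time polynomial in $v$ one can construct a PSTS($u$) that has no embedding of order less than $v$, and that has an embedding of order $v$ if and only if $G$ is 3-edge-colourable.*

The existence of such systems, with better constants, is the key lemma of [2]. The constants do not affect Theorem 1. The time needed to construct the systems is not discussed in [2]; here it is evident from the construction.

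The colouring gadget and the forcing argument in Step 3 below come from [2]. The $b\to2b+1$ and $b\to 2b+7$ constructions are classical; see [11, §1.8]. The use of two mirror copies of a graph in Lemma 3 is in the spirit of Stern and Lenz [14]. The exchange in Step 2 is the familiar Pasch switch with one triple absent.

**Notation.** For a cubic graph $G$, let $\Gamma$ be the disjoint union of two copies of $G$. It is 3-edge-colourable if and only if $G$ is. For a set $Z$ of three further points, $\Gamma\vee Z$ consists of $\Gamma$ and all edges between $V(\Gamma)$ and $Z$. For $x\in\mathbb Z_N$, let $|x|$ be the least absolute value of an integer representing $x$.

## 2. Doubling

Let $Y=\mathbb Z_N\cup\mathbb Z_N'$, where $\mathbb Z_N'=\{x':x\in\mathbb Z_N\}$ is a disjoint mirror copy of $\mathbb Z_N$.

**Lemma 3.** *Let $G$ be a cubic graph on $n$ vertices, where $n=0$ is allowed. Let $N\ge 4n+10$ and $s\in\{0,1\}$. In polynomial time, the edges of the complete graph on $Y$ can be partitioned into:*

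- *a copy of $\Gamma$;*
- *if $s=1$, the triangles $\{x,x+1,x+3\}$ for $x\in\mathbb Z_N$, and their mirror images;*
- *$2N-1-6s$ matchings, three of which cover exactly $Y\setminus V(\Gamma)$, while the others cover $Y$.*

*If $n=0$, then $N$ of the matchings can be labelled $M_c$, $c\in\mathbb Z_N$, so that*
$$xy\in M_{x+y}\quad\text{for all }x,y\in\mathbb Z_N\text{ with }|x-y|\ge4. \tag{2}$$

*Proof.* The triangles $\{x,x+1,x+3\}$ cover each pair with $1\le|x-y|\le3$ exactly once. Place $G$ on $\{4,8,\dots,4n\}\subseteq\mathbb Z_N$, so that it uses no such pair. Let $T$ be the graph on $\mathbb Z_N$ formed by $G$ and, if $s=1$, these triangles. Then $T$ and its mirror image supply the first two items.

For $c\in\mathbb Z_N$, define $M_c$ by doing the following for each orbit $\{x,y\}$ of the involution $x\mapsto c-x$:

- if $x\ne y$ and $xy\notin T$, take the edges $xy$ and $x'y'$;
- otherwise take $xy'$ and $yx'$, which are a single edge if $x=y$.

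These are $N$ edge-disjoint perfect matchings of $Y$, and they satisfy (2) when $n=0$. The edges still unused form the bipartite graph
$$R=\{xy' : x\ne y,\ xy\notin T\}.$$
In $R$, the vertices of $\Gamma$ have degree $N-4-6s$ and all other vertices have degree $N-1-6s$.

List $\mathbb Z_N\setminus V(G)$ in cyclic order as $y_j$, $j\in\mathbb Z_{N-n}$. For $k=4,5,6$, take the matching $\{y_jy'_{j+k}: j\in\mathbb Z_{N-n}\}$. Since $N-n\ge10$, we have $|y_j-y_{j+k}|\ge4$. So these three edge-disjoint matchings lie in $R$, and each covers exactly $Y\setminus V(\Gamma)$.

The rest of $R$ is regular of degree $N-4-6s$, so it splits into perfect matchings. The total number of matchings is $N+3+(N-4-6s)=2N-1-6s$. ∎

**The doubling construction.** Every admissible $v\ge9$ can be written as
$$v=2b+1+6s\qquad\text{with $b$ admissible and } s\in\{0,1\}.$$
Indeed, take $s=0$ if $v\equiv3,7\pmod{12}$ and $s=1$ if $v\equiv1,9\pmod{12}$. Put $N=(v-b)/2$. Then $N>v/4$ and $2N-1-6s=b$. Hence, if $v\ge16n+40$, Lemma 3 applies and gives exactly $b$ matchings.

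Let $(B,\mathcal B)$ be a PSTS($b$) with $B$ disjoint from $Y$. Assign the matchings to the points of $B$ by any bijection. Add to $\mathcal B$ the triangles of Lemma 3, and also the triple $\{p,x,y\}$ for each $p\in B$ and each edge $xy$ of the matching assigned to $p$.

The result is a PSTS($v$) on $B\cup Y$. Its leave consists of the old leave together with $\Gamma\vee Q$, where $Q\subseteq B$ is the set of points assigned the three special matchings. When $n=0$, the leave is unchanged.

## 3. Proof of Proposition 2

Write $v=2b+1+6s$ and $N=(v-b)/2$ as above. By (1), we have $b\ge16n+40$ and $N>8n+21$.

### Step 1: double twice

First apply the doubling construction with target order $b$, using the graph $G$ and starting from a complete Steiner triple system. This gives a PSTS($b$) $(B,\mathcal B)$ with leave $\Gamma\vee Q$, for some three-point set $Q$.

Now apply it to $(B,\mathcal B)$ with target order $v$, using the graph with no vertices. This gives a PSTS($v$) on $V=B\cup Y$, still with leave $\Gamma\vee Q$. From now on $Y$ and $M_c$ refer to this second application.

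Let $p_c\in B$ be the point assigned $M_c$. The assignment is arbitrary, so we choose it to satisfy
$$Q=\{p_{-2},p_0,p_2\},\qquad V(\Gamma)=\{p_c: 6\le|c|\le n+5\}.$$

### Step 2: move the three colour points out of $B$

Let $Z=\{-1,0,1\}\subseteq\mathbb Z_N$. For each $z\in Z$ and each $c\in\{6,\dots,n+5\}$, put
$$x=c-z,\qquad y=-c-z,\qquad q=p_{-2z}.$$
The differences $x-z=c-2z$, $z-y=c+2z$ and $x-y=2c$ lie between $4$ and $2n+10\le N-4$. So, by (2), the system contains the triples
$$\{z,x,p_c\},\qquad\{z,y,p_{-c}\},\qquad\{q,x,y\}.$$
Exchange $z$ and $q$ in them, giving
$$\{q,x,p_c\},\qquad\{q,y,p_{-c}\},\qquad\{z,x,y\}.$$
The only change in the pairs covered is that $zp_c$ and $zp_{-c}$ become uncovered, while the previously uncovered pairs $qp_c$ and $qp_{-c}$ become covered.

Since $x,y\notin Z$, each of the three old triples determines $(z,c)$. Different exchanges therefore involve different triples, and they also cover different new pairs. Perform all of them. We obtain a PSTS($v$) $(V,\mathcal S)$ with leave $\Gamma\vee Z$.

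Let
$$U_0=B\cup\{x\in\mathbb Z_N:|x|\le n+6\}.$$
The triples of $\mathcal B$, the exchanged triples, and the triangles of Lemma 3 that meet $Z$ all lie in $U_0$. Every other triple of $\mathcal S$ either lies in $Y\setminus Z$, or has one point in $B$ and two in $Y$. Consequently:

**(a)** Every triple of $\mathcal S$ with at least two points in $B$ lies in $U_0$.

**(b)** If a triple of $\mathcal S$ contains a point of $Z$ and a point outside $U_0$, then its third point is in $B$.

### Step 3: delete points

By (1),
$$|U_0|=b+2n+13\le\tfrac{v-1}{2}+2n+13\le u\le v.$$
Choose any set $U$ of size $u$ with $U_0\subseteq U\subseteq V$. Let $\mathcal A$ consist of the triples of $\mathcal S$ contained in $U$. We show that $(U,\mathcal A)$ is the required system. Each step of its construction takes time polynomial in $v$.

Suppose first that $G$ is 3-edge-colourable. Properly colour the edges of $\Gamma$ with the points of $Z$, and add to $\mathcal S$ the triple formed by each edge and its colour. Each vertex of $\Gamma$ meets each colour once, so these triples partition the edges of $\Gamma\vee Z$. This gives an embedding of $(U,\mathcal A)$ of order $v$.

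For the remaining claims, let $L$ be the leave of $(U,\mathcal A)$. By (a), the only edges of $L$ inside $B$ are those of $\Gamma$.

Fix $z\in Z$. For each $w\in V\setminus U$, the pair $zw$ lies in a triple of $\mathcal S$. Let $D_z$ be the set of third points of these triples. By (b), $D_z\subseteq B$. Also $|D_z|=v-u$, and $D_z$ is disjoint from $V(\Gamma)$, because $\mathcal S$ covers no pair joining $z$ to $V(\Gamma)$. The neighbourhood of $z$ in $L$ is exactly $V(\Gamma)\cup D_z$, a subset of $B$. Therefore
$$\text{every triangle of $L$ through $z$ consists of $z$ and an edge of $\Gamma$.} \tag{3}$$

Consider any embedding of $(U,\mathcal A)$. If one of its triples covers an edge of $L$, then that triple is either a triangle of $L$ or has a point outside $U$. By (3), for each $d\in D_z$ the triple covering $zd$ has its third point outside $U$. These $v-u$ third points are distinct, so the embedding has order at least $v$.

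If the order is exactly $v$, these triples cover all pairs joining $z$ to points outside $U$. So the pairs joining $z$ to $V(\Gamma)$ are covered by triangles of $L$. By (3), these triangles give a perfect matching of $\Gamma$. The three points of $Z$ thus give three edge-disjoint perfect matchings of the cubic graph $\Gamma$. Hence $G$ is 3-edge-colourable. ∎

## 4. Proof of Theorem 1

**Hardness.** Let $G$ be a cubic graph on $n$ vertices. By hypothesis there is an integer
$$u\ge\max\{32n+87,\ (4n+25)/\epsilon\},$$
bounded by a fixed polynomial in $n$, such that $F(u)\neq\emptyset$ and $v=\max F(u)<(2-\epsilon)u$. This pair satisfies (1). So by trying $u=1,2,\dots$ we find, in polynomial time, a pair $(u,v)$ that satisfies (1) and has $v=\max F(u)$.

The system from Proposition 2 then has an embedding of some order in $F(u)$ if and only if $G$ is 3-edge-colourable. By Holyer's theorem, $F$-EMBED is NP-hard.

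**Membership in NP.** If $F(u)\subseteq[1,2u]$, an embedding is a certificate of polynomial size. Otherwise, as noted in [2], the answer is always yes by [3]. ∎

The appeal to [3] serves only to allow sets $F(u)$ with very large elements. It is unnecessary whenever all of $F(u)$ can be listed in unary in polynomial time.

**Remark 1 (orders closer to $2u$).** The bound $(2-\epsilon)u$ in Theorem 1 can be replaced by $2u-u^\delta$, for any fixed $\delta>0$. In the proof, replace $(4n+25)/\epsilon$ by $(4n+25)^{1/\delta}$. The key lemma of [2] also covers this range.

**Remark 2 (arbitrary $F$).** If $F$ satisfies the hypothesis of Theorem 1 but is not assumed to be computable, then $F$-EMBED is still NP-hard under polynomial-time Turing reductions. This follows by the standard method for removing short advice (compare [9]).

Let $G$ be a cubic graph on $n$ vertices. Deciding whether a partial 3-edge-colouring of $G$ extends is in NP. So each such question reduces to 3-edge-colourability of a cubic graph on at most $m$ vertices, where $m$ is polynomial in $n$. As above, some polynomially bounded pair $(u,v)$ has $v=\max F(u)$ and satisfies (1) with $m$ in place of $n$. With that pair, Proposition 2 and an oracle for $F$-EMBED answer all these questions correctly.

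Try every pair $(u,v)$ within the polynomial bound that has $v$ admissible and satisfies (1) for $m$. For each, attempt to colour $G$ edge by edge according to the oracle's answers. Accept if some attempt produces a proper 3-edge-colouring. This happens exactly when $G$ is 3-edge-colourable.
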